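\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\Gdb{G_{n,d}^{\mathrm{bip}}}
\def\bT{\mathbf{T}}
\def\bx{\mathbf{x}}
\def\cA{\mathcal{A}}
\def\cJ{\mathcal{J}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}

\title{A short proof of the hardness of finding balanced independent sets in random bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Perkins and Wang proved that local and low-degree algorithms cannot find balanced independent sets of density $(1+\eps)\frac{\log d}{d}$ in a random bipartite graph of large average degree $d$, although sets nearly twice as large exist. We give a short proof that uses no interpolation path. We regard the input as a random induced subgraph of one larger random graph. A union bound in that graph and a comparison of two expectations show that every algorithm that reliably passes the threshold is unstable: resampling the edges at one vertex changes $\Omega(n)$ vertices of the output with probability $\Omega(1)$. Both hardness results then follow from Markov's inequality, and the low-degree result holds for a wider range of degrees and failure probabilities than in the original theorem. We also prove the matching algorithmic and existential results, for every balance parameter $\gamma$.
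\end{abstract}

\section{Introduction}

The largest independent set in the random graph $G(n,d/n)$ has density $(2+o_d(1))\log d/d$ with high probability (whp)~\cite{Frieze}, and the known efficient algorithms reach half of this value. The question of whether such a factor of $2$ can be overcome goes back to Karp~\cite{Karp}. It cannot be overcome by local algorithms~\cite{GS,RV} or by low-degree polynomials~\cite{GJW,Wein}.

Perkins and Wang~\cite{PW} found the same \textit{statistical--computational gap} in bipartite graphs, once the independent set is required to use both sides. Let $\Gdb$ have sides $L$ and $R$ of size $n$, with each pair in $L\times R$ forming an edge independently with probability $p=d/n$. The density of a vertex set $I$ is $|I|/2n$. For $\gamma\in(0,1/2]$, an independent set $I$ is \textit{$\gamma$-balanced} if $\big||I\cap L|-\gamma|I|\big|<1$. Their result is the following.

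\begin{Theorem}[informal]\label{thm:informal}
Fix $\gamma\in(0,1/2]$.
\begin{itemize}
\item The maximum density of a $\gamma$-balanced independent set of $\Gdb$ is $\big(\frac{1}{2\gamma(1-\gamma)}+o_d(1)\big)\frac{\log d}{d}$ whp.
\item Local and low-degree algorithms reach density $\big(\frac1{2\gamma}-o_d(1)\big)\frac{\log d}{d}$ whp.
\item For fixed $\eps>0$ and large $d$, neither class reaches density $\big(\frac1{2\gamma}+\eps\big)\frac{\log d}{d}$ whp.
\end{itemize}
\end{Theorem}

The main assertion is the third, and our contribution is a simpler proof of it, given in Section~\ref{sec:lower}. We prove the other two in Sections~\ref{sec:alg} and~\ref{sec:exist}. No lemma of~\cite{PW} or~\cite{Wein} is assumed.

Throughout we write
\[
\phi=\frac{\log d}{d}\,n,\qquad\text{so that}\qquad e^{-p\phi}=\frac1d .
\]
We let $n\to\infty$ with $d$ fixed, and $o_d(1)$ denotes a term that vanishes as $d\to\infty$. The largest $\gamma$-balanced subset of an independent set $I$ has size
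\begin{equation}\label{eq:trim}
\min\left\{\frac{|I\cap L|}{\gamma},\frac{|I\cap R|}{1-\gamma}\right\}+O_\gamma(1),
\end{equation}
so it is enough to keep track of the number of vertices on each side.

\subsection{Local and low-degree algorithms}

We use the two models of~\cite{PW}.

\subsubsection{Local algorithms}

Give the vertices iid $\mathrm{Unif}[0,1]$ labels $\bx$. An \textit{$s$-local function} is a measurable $\{0,1\}$-valued function of the rooted, labeled, depth-$s$ neighborhood of a vertex. A pair $g_\ell,g_r$ of such functions outputs the set $X$ consisting of the vertices of $L$ at which $g_\ell=1$ and the vertices of $R$ at which $g_r=1$. The pair is \textit{compatible} if $X$ is independent for every bipartite graph and every labeling.

\begin{Definition}
Let $\bT$ be a $\mathrm{Pois}(d)$ Galton--Watson tree with iid uniform labels $\bx$. Put
\[
\alpha_{d,\gamma}(g_\ell,g_r)=\frac12\min\left\{\frac{\E g_\ell(\bT,\bx)}{\gamma},\frac{\E g_r(\bT,\bx)}{1-\gamma}\right\},
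\]
and let $\hat\alpha_{d,\gamma}$ be the supremum of this value over all $s$ and all compatible $s$-local pairs.
\end{Definition}

By \eqref{eq:trim} and Lemma~\ref{lem:lln} below, on $\Gdb$ the largest $\gamma$-balanced subset of $X$ has density $\alpha_{d,\gamma}(g_\ell,g_r)+o(1)$ whp.

\subsubsection{Low-degree algorithms}

Identify a graph $G$ with its vector of edge indicators $(G_e)\in\{0,1\}^{L\times R}$. A \textit{random polynomial of degree $D$} is a map $f(G,\omega)\in\R^{L\cup R}$ whose coordinates are polynomials of degree at most $D$ in $G$ for each value of a seed $\omega$, which is independent of $G$. We usually omit $\omega$ from the notation.

To round $f(G)$, let $I=\{i:f_i(G)\ge1\}$. Call a vertex $i$ an \textit{error} if $f_i(G)\in(1/2,1)$, or if $i$ belongs to $I$ and has a neighbor in $I$. If there are at most $\eta n$ errors, let $V_f^\eta(G)$ be $I$ with its errors removed. Otherwise let $V_f^\eta(G)=\varnothing$. In both cases this set is independent.

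\begin{Definition}
Given target sizes $k_\ell,k_r\ge1$, we say that $f$ $(k_\ell,k_r,\delta,\xi,\eta)$-optimizes the independent set problem in $\Gdb$ if, for $G\sim\Gdb$,
\[
\E\|f(G)\|^2\le\xi(k_\ell+k_r)
\quad\text{and}\quad
\P\big[\,|V_f^\eta(G)\cap L|\ge k_\ell,\ |V_f^\eta(G)\cap R|\ge k_r\big]\ge1-\delta .
\]
\end{Definition}

\subsection{Main results}

In view of \eqref{eq:trim}, the next three theorems make Theorem~\ref{thm:informal} precise. The first two are as in~\cite{PW}.

\begin{Theorem}\label{thm:exist}
Fix $\gamma\in(0,1/2]$ and $\eps>0$. If $d$ is large enough, then whp the maximum size $X_\gamma$ of a $\gamma$-balanced independent set of $\Gdb$ satisfies
\[
\left(\frac1{2\gamma(1-\gamma)}-\eps\right)\frac{\log d}{d}\le\frac{X_\gamma}{2n}\le\left(\frac1{2\gamma(1-\gamma)}+\eps\right)\frac{\log d}{d}.
\]
\end{Theorem}

\begin{Theorem}\label{thm:local}
For each $\gamma\in(0,1/2]$ we have $\hat\alpha_{d,\gamma}=\big(\frac1{2\gamma}+o_d(1)\big)\frac{\log d}{d}$, and a $1$-local pair attains the lower bound.
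\end{Theorem}

\begin{Theorem}\label{thm:lowdeg}
Fix $\eps>0$.
\begin{enumerate}
\item For every $d>0$ there is $\xi\ge1$ such that, whenever $k_\ell\le(1-\eps)\phi$ and $k_r\le(1-\eps)d^{\eps-1}n$, some polynomial of degree $1$ $(k_\ell,k_r,O(1/n),\xi,0)$-optimizes the independent set problem in $\Gdb$.
\item For every large enough $d$ there are $n_0,\eta,c>0$ with the following property. If $n\ge n_0$, $\xi\ge1$, $\min\{k_\ell,k_r\}\ge(1+\eps)\phi$,
\[
D\le\frac{cn}{\xi}\qquad\text{and}\qquad\delta\le\frac{\log d}{10d},
\]
then no random polynomial of degree $D$ $(k_\ell,k_r,\delta,\xi,\eta)$-optimizes the independent set problem in $\Gdb$.
\end{enumerate}
\end{Theorem}

In~\cite{PW}, part 2 is proved for $1\le D\le C_1n/(\xi\log n)$ and $\delta\le\exp(-C_2\xi D\log n)$. With $C_1=c$ and $C_2=1$, these hypotheses imply ours for large $n$. Theorem~\ref{thm:lowdeg} thus contains the original statement. It gains a factor $\log n$ in the degree and allows a constant failure probability.

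The earlier hardness proofs use the overlap gap method of Gamarnik and Sudan~\cite{GS}, which Rahman and Vir\'ag~\cite{RV} extended to many independent sets. The proof in~\cite{PW} follows Wein~\cite{Wein}, as do its generalization to hypergraphs~\cite{DW} and the recent low-degree bound for induced matchings~\cite{DKMMW}. One runs the algorithm along a long path of correlated graphs and needs four ingredients:
\begin{itemize}
\item[(a)] a first-moment bound, optimized over size profiles, that forbids certain sequences of independent sets along the path;
\item[(b)] further first-moment bounds showing that the output eventually leaves the union of earlier outputs;
\item[(c)] a lower bound on the small probability that a polynomial is stable at every step of the path;
\item[(d)] a stopping-time construction of a forbidden sequence, in which all error probabilities are weighed against the bound in (c).
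\end{itemize}
Huang and Sellke~\cite{HS} replace (c) by a correlation inequality along a reversible Markov chain of instances. For $G(n,d/n)$ they reach degree $o(n)$ and show that the success probability is $o(1)$, which is a stronger type of conclusion than ours.

Our proof has no counterpart of (b), (c) or (d). From (a) it keeps Wein's observation that each small batch of new vertices costs more in probability than it gains in entropy. Here this becomes a union bound in a single graph with nothing to optimize (Lemma~\ref{lem:traps}). It gives a form of the clustering of large independent sets studied by Coja-Oghlan and Efthymiou~\cite{CE}. The new step is to deduce instability directly from clustering, by running the algorithm on a random induced subgraph (Proposition~\ref{prop:jump}). That step adapts two devices from learning theory: the replace-one-sample argument that stability implies generalization~\cite{BE}, and the selection of the sample from a larger ``supersample''~\cite{SZ}.

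The algorithms in Section~\ref{sec:alg} are those of~\cite{Chak,PW}. Section~\ref{sec:exist} uses Frieze's method~\cite{Frieze}, as does~\cite{PW}, arranged so that the second moment needs no case analysis.

\subsection{Future directions}

Perkins and Wang conjecture that no polynomial-time algorithm finds balanced independent sets of density $(1+\eps)\log d/d$ whp for large $d$. Proposition~\ref{prop:jump} places no restriction on the algorithm, so any counterexample must be highly sensitive to single vertices. It would also be interesting to know whether passing to a larger instance can replace the interpolation path in other problems, such as random $k$-SAT.

\section{Local and low-degree algorithms on bipartite graphs}\label{sec:alg}

Both algorithms choose a subset of $L$ without looking at the graph and then add vertices of $R$ that have no neighbor in it.

\subsection{A $1$-local algorithm}

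\begin{proof}[Proof of Theorem~\ref{thm:local}, lower bound]
Fix $\eps\in(0,1)$ and let $q=(1-\eps)\frac{\log d}{d}$. Let $g_\ell=1$ when the root has label at most $q$, and let $g_r=1$ when no neighbor of the root has label at most $q$. This pair is compatible, with $\E g_\ell(\bT,\bx)=q$ and $\E g_r(\bT,\bx)=e^{-dq}=d^{\eps-1}$. For large $d$ it follows that $\alpha_{d,\gamma}(g_\ell,g_r)=q/(2\gamma)$.
\end{proof}

We also record the standard passage from the tree to the graph. Counting paths shows that the depth-$s$ neighborhood of any vertex $v$ in $G\sim\Gdb$ satisfies
\begin{equation}\label{eq:ball}
\E|N_s(G,v)|\le1+d+\dots+d^s .
\end{equation}

\begin{lemma}\label{lem:lln}
If $X$ is the output of a fixed $s$-local pair on $\Gdb$, then $|X\cap L|/n\to\E g_\ell(\bT,\bx)$ and $|X\cap R|/n\to\E g_r(\bT,\bx)$ in probability.
\end{lemma}

\begin{proof}
Explore the graph breadth first, to depth $s$, from two distinct vertices of $L$. By \eqref{eq:ball}, whp at most $n^{1/4}$ vertices are found. Until that number is exceeded, the number of new neighbors of the current vertex is $\mathrm{Bin}(n-O(n^{1/4}),p)$, which is within $O(n^{-3/4})$ of $\mathrm{Pois}(d)$ in total variation. The chance of an extra edge to a vertex already found is also $O(n^{-3/4})$. So the two labeled neighborhoods are within $o(1)$, in total variation, of two independent copies of $(\bT,\bx)$ cut at depth $s$. With $\mu=\E g_\ell(\bT,\bx)$, the first two moments of $|X\cap L|/n$ therefore tend to $\mu$ and $\mu^2$, and Chebyshev's inequality applies. The same holds for $R$.
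\end{proof}

\subsection{A degree-$1$ algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:lowdeg}, part 1]
The statement is vacuous unless $\eps<1$ and $d>1$. Fix $L_1\subseteq L$ of size $\lceil k_\ell\rceil$ and $R_1\subseteq R$ of size $m=\min\{n,\lceil d(k_\ell+k_r)/(1-\eps)\rceil\}$. Then $|L_1|\le m$ and $k_r\le(1-\eps)d^{\eps-1}m$. Set
\[
f_u=1\quad(u\in L_1),\qquad f_v=1-\sum_{u\in L_1}G_{uv}\quad(v\in R_1),
\]
and let all other coordinates be $0$. For $v\in R_1$ we have $\E f_v^2\le1+d+d^2$. Hence $\E\|f\|^2\le(2+d+d^2)m\le\xi(k_\ell+k_r)$ for some $\xi=\xi(\eps,d)$.

The rounding has no errors. It returns $L_1$ and $\mathrm{Bin}(m,q)$ vertices of $R_1$, where $q=(1-p)^{|L_1|}\ge(1-o(1))d^{\eps-1}$. For large $n$ we have $k_r\le(1-\eps/2)mq$, and $1-q\le pm$. By Chebyshev's inequality the failure probability is at most $\frac{4(1-q)}{\eps^2mq}\le\frac{4p}{\eps^2q}=O(1/n)$.
\end{proof}

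\section{Lower bounds against local and low-degree algorithms}\label{sec:lower}

Fix $\eps\in(0,1/4]$, and call an independent set of a bipartite graph \textit{large} if it has at least $(1+3\eps)\phi$ vertices on each side. Since $\eps$ is arbitrary, it suffices to show that our algorithms cannot find large sets. Put
\[
K=\lceil5/\eps^2\rceil,\qquad C=K+4,\qquad M=4C,\qquad b=\lceil\eps\phi\rceil .
\]
In this section $d$ is sufficiently large in terms of $\eps$, and $n$ is sufficiently large in terms of $\eps$ and $d$. Let $H$ be the random bipartite graph with sides $L$ and $R\times[M]$ and edge probability $p=d/n$. Keeping one of the $M$ copies of each $v\in R$ gives an instance of $\Gdb$.

In Section~\ref{sec:traps} we show that each large independent set of $H$ has many vertices in a small set, called a trap, which small moves cannot leave. In Section~\ref{sec:stable} we bound how far our algorithms move when one vertex is replaced by another copy. In Section~\ref{sec:proof} we combine the two. The trap of the output contains many of the copies that were kept, but it is too small to contain many freshly chosen copies. So it must often change when a single copy is replaced.

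\subsection{Traps}\label{sec:traps}

\begin{Definition}
Let $U$ be a set of vertices of $H$. An \emph{extension} of $U$ is a set $B$ of $b$ vertices outside $U$, all on one side, that has no edges to some set $S\subseteq U$ of at least $(1+\eps)\phi$ vertices on the other side. We call $U$ a \emph{trap} if $|U|\le C\phi$ and $U$ has no extension. A trap $U$ \emph{holds} a set $I$ if $I\cap U$ has at least $(1+2\eps)\phi$ vertices on each side.
\end{Definition}

\begin{lemma}\label{lem:same}
If $I$ and $I'$ are large independent sets of $H$ with $|I\triangle I'|\le\eps\phi$, then they are held by the same traps.
\end{lemma}

\begin{proof}
Suppose the trap $U$ holds $I$. Then $I'\cap U$ has at least $(1+\eps)\phi$ vertices on each side. As $I'$ is independent, any $b$ vertices of $I'\setminus U$ on one side would form an extension of $U$. So $I'\setminus U$ has fewer than $\eps\phi$ vertices on each side, and since $I'$ is large, $U$ holds $I'$. The converse is symmetric.
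\end{proof}

\begin{lemma}\label{lem:traps}
With probability at least $1-e^{-\phi}$, every large independent set of $H$ is held by a trap.
\end{lemma}

\begin{proof}
Suppose no trap holds the large independent set $I$. Choose $U_0\subseteq I$ with $\lceil(1+2\eps)\phi\rceil$ vertices on each side. No superset of $U_0$ is a trap, $|U_0|\le4\phi$, and $|U_0|+Kb\le C\phi$. We can therefore extend $K$ times in succession: for $j=1,\dots,K$ we get $U_j=U_{j-1}\cup B_j$, where $B_j$ is an extension of $U_{j-1}$ witnessed by a set $S_j\subseteq U_{j-1}$.

We take a union bound over the possible sequences $(U_0,S_1,B_1,\dots,S_K,B_K)$. For $r\ge\eps\phi$, the number of $r$-sets of vertices of $H$ is at most
\[
\left(\frac{e(M+1)n}{r}\right)^r\le\left(\frac{e(M+1)d}{\eps\log d}\right)^r\le d^{\,r}.
\]
So there are at most $d^{4\phi}(2^{C\phi}d^{\,b})^K$ sequences. A pair in $S_j\times B_j$ is contained in $U_j$ but not in $U_{j-1}$, so different steps involve different pairs. A given sequence thus requires at least $Kb(1+\eps)\phi$ distinct non-edges, which has probability at most $d^{-(1+\eps)Kb}$. Since $\eps Kb\ge5\phi$, the total probability is at most
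\[
2^{CK\phi}\,d^{\,4\phi-\eps Kb}\le\big(2^{CK}/d\big)^{\phi}\le e^{-\phi}.\qedhere
\]
\end{proof}

\subsection{Stability under resampling one vertex}\label{sec:stable}

For $G\sim\Gdb$ and $v\in R$, let $G^v$ be obtained from $G$ by resampling the $n$ edge indicators at $v$. An algorithm uses the same labels or seed on $G$ and on $G^v$. The next two facts are standard; the second is the usual bound on total influence in terms of degree~\cite{OD}.

\begin{lemma}\label{lem:stablelocal}
The output $X$ of an $s$-local pair satisfies $\E|X(G)\triangle X(G^v)|\le2(1+d+\dots+d^s)$.
\end{lemma}

\begin{proof}
A vertex outside $N_s(G,v)\cup N_s(G^v,v)$ has the same labeled depth-$s$ neighborhood in both graphs. Now apply \eqref{eq:ball}.
\end{proof}

\begin{lemma}\label{lem:stablepoly}
A random polynomial $f$ of degree $D$ satisfies $\sum_{v\in R}\E\|f(G)-f(G^v)\|^2\le2D\,\E\|f(G)\|^2$.
\end{lemma}

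\begin{proof}
Condition on the seed. Write $f=\sum_{|F|\le D}\hat f(F)\chi_F$ in the orthonormal basis $\chi_F(G)=\prod_{e\in F}\frac{G_e-p}{\sqrt{p(1-p)}}$, where $F\subseteq L\times R$. The expectation $\E[\chi_F(G)\chi_{F'}(G^v)]$ equals $1$ if $F=F'$ and $F$ has no edge at $v$, and equals $0$ otherwise. Hence
\[
\E\|f(G)-f(G^v)\|^2=2\sum_{F\text{ has an edge at }v}\|\hat f(F)\|^2 .
\]
Each $F$ has edges at no more than $D$ vertices of $R$, and $\sum_F\|\hat f(F)\|^2=\E\|f(G)\|^2$. Summing over $v$ gives the claim.
\end{proof}

\subsection{Proof of the impossibility results}\label{sec:proof}

Let $\cA$ be any measurable rule that maps a graph $G$ and an independent seed $\omega$ to an independent set $\cA(G)$ of $G$. Let $\cJ_v$ be the event that $\cA$ \textit{jumps} at $v$, meaning that $\cA(G)$ and $\cA(G^v)$ are both large and differ in more than $\eps\phi/2$ vertices.

\begin{Proposition}\label{prop:jump}
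If $\cA(G)$ is large with probability at least $1-\delta$ for $G\sim\Gdb$, where $\delta=\frac{\log d}{10d}$, then
\[
\sum_{v\in R}\P[\cJ_v]\ge\frac\phi2 .
\]
\end{Proposition}

\begin{proof}
For $\sigma\in[M]^R$, let $G_\sigma$ be the subgraph of $H$ induced by $L\cup\{(v,\sigma_v):v\in R\}$. Run $\cA$ on $G_\sigma$ with seed $\omega$, identifying $(v,\sigma_v)$ with $v$, and let $I_\sigma$ be the output viewed as an independent set of $H$. Fix an ordering of all sets of vertices of $H$. Let $U_\sigma$ be the first trap that holds $I_\sigma$, or $\varnothing$ if there is none.

Now let $\sigma$ be uniform and independent of $(H,\omega)$, and let $\sigma^v$ be $\sigma$ with coordinate $v$ resampled. Since $G_\sigma\sim\Gdb$, Lemma~\ref{lem:traps} shows that $I_\sigma$ is held by a trap with probability at least $1-\delta-e^{-\phi}\ge0.95$. When this happens, $U_\sigma$ contains at least $\phi$ of the vertices $(v,\sigma_v)$. Thus
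\begin{equation}\label{eq:in}
\sum_{v\in R}\P\big[(v,\sigma_v)\in U_\sigma\big]\ge0.95\,\phi .
\end{equation}
On the other hand, $U_{\sigma^v}$ is a function of $(H,\omega,\sigma^v)$. It is therefore independent of $\sigma_v$, and it has the same distribution as $U_\sigma$. Thus
\begin{equation}\label{eq:out}
\sum_{v\in R}\P\big[(v,\sigma_v)\in U_{\sigma^v}\big]=\frac1M\sum_{v\in R}\E\big|U_\sigma\cap(\{v\}\times[M])\big|\le\frac{C\phi}{M}=0.25\,\phi .
\end{equation}
Subtracting \eqref{eq:out} from \eqref{eq:in} gives $\sum_v\P[U_\sigma\ne U_{\sigma^v}]\ge0.7\,\phi$.

The event $U_\sigma\ne U_{\sigma^v}$ requires $\sigma\ne\sigma^v$. Given any such values of $\sigma$ and $\sigma^v$, the pair $(G_\sigma,G_{\sigma^v})$ is distributed as $(G,G^v)$. If the two outputs are large and $\cA$ does not jump, then $|I_\sigma\triangle I_{\sigma^v}|\le\eps\phi/2+2\le\eps\phi$, where the $2$ accounts for the two copies of $v$. In that case $U_\sigma=U_{\sigma^v}$ by Lemma~\ref{lem:same}. Therefore
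\[
\P[U_\sigma\ne U_{\sigma^v}]\le2\delta+\P[\cJ_v].
\]
Sum over $v$ and use $2\delta n=0.2\,\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}, upper bound]
Suppose a compatible $s$-local pair has both $\E g_\ell(\bT,\bx)$ and $\E g_r(\bT,\bx)$ greater than $(1+3\eps)\frac{\log d}{d}$. By Lemma~\ref{lem:lln} its output is large whp. Proposition~\ref{prop:jump}, Markov's inequality and Lemma~\ref{lem:stablelocal} then give, for all large $n$,
\[
\frac\phi2\le\sum_{v\in R}\P[\cJ_v]\le n\cdot\frac{2(1+d+\dots+d^s)}{\eps\phi/2}.
\]
The left side tends to infinity and the right side does not depend on $n$, a contradiction. So one of the two expectations is at most $(1+3\eps)\frac{\log d}{d}$. Our requirement on $d$ does not involve $s$, and $\gamma\le1-\gamma$, so $\hat\alpha_{d,\gamma}\le\frac{1+3\eps}{2\gamma}\cdot\frac{\log d}{d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lowdeg}, part 2]
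We prove the statement with $3\eps$ in place of $\eps$. Let $\eta=\frac{\eps\log d}{8d}$. Suppose that $f$ has degree $D$ and $(k_\ell,k_r,\delta,\xi,\eta)$-optimizes the problem, with $\min\{k_\ell,k_r\}\ge(1+3\eps)\phi$ and $\delta\le\frac{\log d}{10d}$. Then $k_\ell,k_r\le n$, and Proposition~\ref{prop:jump} applies to $\cA=V_f^\eta$.

On $\cJ_v$ both outputs are nonempty, so the two roundings have at most $2\eta n=\eps\phi/4$ errors in total. Hence more than $\eps\phi/4$ vertices $i\in\cA(G)\triangle\cA(G^v)$ are errors in neither. For each of them, one of $f_i(G),f_i(G^v)$ is at least $1$ and the other is at most $1/2$. So $\|f(G)-f(G^v)\|^2\ge\eps\phi/16$ on $\cJ_v$, and by Lemma~\ref{lem:stablepoly},
\[
\frac{\eps\phi}{16}\cdot\frac\phi2\le\sum_{v\in R}\E\|f(G)-f(G^v)\|^2\le2D\xi(k_\ell+k_r)\le4D\xi n .
\]
Thus $D\ge\frac{\eps}{128}\big(\frac{\log d}{d}\big)^2\frac n\xi$, and any positive $c<\frac{\eps}{128}\big(\frac{\log d}{d}\big)^2$ has the required property.
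\end{proof}

\section{Existence of large $\gamma$-balanced independent sets}\label{sec:exist}

We use the bounded differences inequality~\cite{McD}. It states that if $Y$ is a function of $a$ independent random variables, and changing any one of them changes $Y$ by at most $1$, then for $t>0$ each of $\P[Y\ge\E Y+t]$ and $\P[Y\le\E Y-t]$ is at most $e^{-2t^2/a}$.

\begin{Proposition}\label{prop:exist}
Fix $x,y>0$ and let $d$ be large enough. Consider the event that $\Gdb$ has an independent set with at least $x\phi$ vertices in $L$ and at least $y\phi$ vertices in $R$. Its probability tends to $0$ if $xy>x+y$, and to $1$ if $xy<x+y$.
\end{Proposition}

\begin{proof}
If $xy>x+y$, then for large $d$ the probability is at most
\[
\binom n{\lceil x\phi\rceil}\binom n{\lceil y\phi\rceil}e^{-pxy\phi^2}\le d^{\,(x+y-xy)\phi+2}=o(1).
\]

If $xy<x+y$, choose $x'>x$ with $\theta:=x'y/(x'+y)<1$, and put $a=\lceil x'\phi\rceil$ and $a'=\lceil y\phi\rceil$. Fix $a$ disjoint blocks of size $\lfloor n/a\rfloor$ in $L$ and $a'$ disjoint blocks of size $\lfloor n/a'\rfloor$ in $R$. A \textit{transversal} consists of one vertex from each block. Let $Z$ count the transversals that are independent sets.

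Two transversals chosen uniformly and independently share $i$ vertices in $L$ and $j$ vertices in $R$, where $i\sim\mathrm{Bin}(a,1/\lfloor n/a\rfloor)$ and $j\sim\mathrm{Bin}(a',1/\lfloor n/a'\rfloor)$ are independent. They have $ij$ potential edges in common. Since $i\le a$ and $j\le a'$, we have $ij\le\frac{aa'}{a+a'}(i+j)$. Let $z=(1-p)^{-aa'/(a+a')}$, which tends to $d^\theta$ as $n\to\infty$. Using $\E z^i\le\exp(za/\lfloor n/a\rfloor)\le\exp(2za^2/n)$ and the same bound for $j$, we get
\[
\frac{\E Z^2}{(\E Z)^2}=\E(1-p)^{-ij}\le\E z^i\,\E z^j\le\exp\left(\frac{2z(a^2+a'^2)}{n}\right)=\exp\big(O(d^{\theta-1}\log d)\,\phi\big),
\]
where the implied constant depends only on $x'$ and $y$. By Cauchy--Schwarz, $\P[Z>0]\ge e^{-o_d(1)\phi}$.

Let $Y$ be the largest number of blocks of $L$ met by an independent set that meets every block of $R$. Changing the edges at one block of $L$ changes $Y$ by at most $1$, and these $a$ groups of edges are independent and determine $Y$. Let $t=(x'-x)\phi/2$, so that $2t^2/a\ge\kappa\phi$ for some $\kappa>0$ that does not depend on $d$. For large $d$,
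\[
\P[Y=a]=\P[Z>0]>e^{-2t^2/a}.
\]
The upper tail bound now forces $\E Y>a-t$. The lower tail bound then gives $Y\ge a-2t\ge x\phi$ whp.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
We may assume $\eps<1$. For $x=2\gamma\lambda$ and $y=2(1-\gamma)\lambda$ we have $xy/(x+y)=2\gamma(1-\gamma)\lambda$. Apply Proposition~\ref{prop:exist} with $\lambda=\frac1{2\gamma(1-\gamma)}\pm\frac\eps2$ and use \eqref{eq:trim}.
\end{proof}

\end{document}
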